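\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\cH}{\mathcal H}

\title{Spherically Symmetric Classical Solutions to the Three-Dimensional Degenerate Compressible Navier--Stokes Equations beyond the Energy-Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large spherically symmetric solutions of the barotropic compressible Navier--Stokes equations in a three-dimensional ball, with pressure $\rho^\gamma$ and Bresch--Desjardins (BD) viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$. Global regularity is known for $\frac23<\alpha\le1$ and $1<\gamma\le6\alpha-3$; for larger $\gamma$ the energy is supercritical. We prove three results outside this range. First, at the endpoint $\alpha=\frac23$, where the bulk viscosity vanishes and the range above is empty, classical solutions are global for all data if $\gamma=1$, and for arbitrarily large data if $\gamma-1$ is below an explicit bound determined by the data. Second, for all $\frac23\le\alpha<1$ and $1<\gamma\le1.9$, hence for every ideal gas, a converging flow of any size cannot implode: a singularity requires a non-integrable \emph{outward} rate $u_+/r$ at the centre. The proof rests on a BD entropy of fourth order. Third, there is no smooth self-similar implosion for $6\alpha-3<\gamma\le1+2(1+\sqrt{2\alpha})^2$. We do not obtain global regularity for all data at a fixed $\gamma>6\alpha-3$.
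\end{abstract}

\section{Introduction and main results}

The motion of a viscous barotropic gas with density-dependent viscosities is governed by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho\bu)=0,\\
(\rho\bu)_t+\div(\rho\bu\otimes\bu)-\div(\mu(\rho)\mathbb D\bu)-\nabla(\lambda(\rho)\div\bu)+\nabla P=0,
\end{cases}
\end{equation}
where $\rho$ is the density, $\bu$ the velocity, and $\mathbb D\bu$ the symmetric part of $\nabla\bu$. Throughout the paper
\begin{equation}\label{law}
P=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=(\alpha-1)\rho^\alpha,\qquad \gamma\ge1,\qquad \tfrac23\le\alpha<1 .
\end{equation}
These viscosities satisfy the BD relation $\lambda=\rho\mu'-\mu$. The inequality $\alpha\ge\frac23$ is the physical restriction $\mu+3\lambda\ge0$, and $\alpha=\frac23$ is Stokes' hypothesis of zero bulk viscosity. The gas fills a ball $B_R\subset\mathbb R^3$, and with $r=|x|$ we prescribe
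\begin{equation}\label{ibc}
\bu=0\ \text{ on }\partial B_R,\qquad \rho(x,0)=\rho_0(r),\qquad \bu(x,0)=\bu_0=u_0(r)\frac xr .
\end{equation}

Bresch, Desjardins and Lin \cite{BD,BDL} discovered an additional entropy, which controls the density gradient whenever the BD relation holds. It led to global weak solutions for large data, first under spherical symmetry \cite{GJX} and then in general \cite{LX,VY,BVY}. Large smooth solutions in a domain containing the centre of symmetry are much more recent. They were constructed by Zhang \cite{Z}, Huang--Meng--Zhang \cite{HMZ} and Chen--Zhang--Zhu \cite{CZZ1}. In three dimensions Lei \cite{Lei} reached $0.67661<\alpha<1$ and $1<\gamma<6\alpha-3$. The lower bound for $\alpha$ was reduced to $7-2\sqrt{10}$ in \cite{CZZ2,LL}, and Huang--Meng \cite{HM} then treated, in a ball, the whole range
\begin{equation}\label{known}
\tfrac23<\alpha\le1,\qquad 1<\gamma\le6\alpha-3 .
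\end{equation}
In two dimensions no upper bound on $\gamma$ is needed, and K.~Li \cite{Li} has covered the corresponding endpoint $\alpha=\frac12$.

The number $6\alpha-3$ comes from scaling. Put
\begin{equation}\label{exps}
\theta=\frac{\gamma-1}2,\qquad s_1=\frac1{\gamma-\alpha},\qquad s_2=\frac{\theta+1-\alpha}{\gamma-\alpha}.
\end{equation}
The map $(\rho,\bu)\mapsto(L^{s_1}\rho,L^{1-s_2}\bu)(L^{s_2}x,Lt)$ preserves \eqref{ns}, and it multiplies the energy and the BD entropy by $L^{s_1(6\alpha-3-\gamma)/2}$. So for $\gamma>6\alpha-3$ these quantities give no control at small scales. Implosion does occur in some supercritical cases: see Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} and Buckmaster--Cao-Labora--G\'omez-Serrano \cite{BCG} for constant viscosities, and Chen--Liu--Zhu \cite{CLZ} for slowly growing ones. The supercritical range contains cases of physical interest. For example, $(\alpha,\gamma)=(\frac23,\frac53)$ describes isentropic flow of a monatomic gas whose viscosity is proportional to its temperature. This paper concerns the exponents that \eqref{known} leaves out.

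For solutions of the form $\rho=\rho(r,t)$, $\bu=u(r,t)x/r$, and with $\dot f=f_t+uf_r$, the system reads
\begin{equation}\label{rad}
\dot\rho+\rho\Big(u_r+\frac{2u}r\Big)=0,\qquad
\rho\dot u+P_r=\alpha\Big[\mu\Big(u_r+\frac{2u}r\Big)\Big]_r-\frac{2u}r\mu_r .
\end{equation}

We fix some notation before stating the results. We write $f_\pm=\max\{\pm f,0\}$ and
\begin{equation}\label{not}
g=\frac{\mu_r}\rho,\qquad w=u+g,\qquad n=\rho^{\alpha-1},\qquad k=\frac\gamma\alpha\rho^{\gamma-\alpha},\qquad M(r,t)=\int_0^r\rho(s,t)s^2\,ds .
\end{equation}
Thus $w$ is the effective velocity and $P_r=\rho kg$. The mass $m=M(R,t)$ is constant, and $\tilde\rho=3m/R^3$ is the mean density. With $K(\rho)=\rho\int_{\tilde\rho}^\rho(P(s)-P(\tilde\rho))s^{-2}ds$, set
\[
E_0=\int_0^R\big(\rho_0u_0^2+\rho_0w_0^2+4K(\rho_0)\big)r^2dr,\qquad E=2E_0+2R(2\tilde\rho)^{2\alpha-1}.
\]
The data are always assumed to satisfy
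\begin{equation}\label{data}
\rho_0\in H^3(B_R),\quad \min\rho_0>0,\quad \bu_0\in H^3(B_R)\cap H_0^1(B_R),\quad \bu_t|_{t=0}\in H_0^1(B_R),
\end{equation}
where $\bu_t|_{t=0}$ is computed from \eqref{ns}. We denote by $T^*\in(0,\infty]$ the lifespan of the classical solution given by Lemma \ref{local} below.

The first result gives global existence under Stokes' hypothesis.

\begin{theorem}\label{th1}
Let $\alpha=\frac23$ and $1\le\gamma\le2$, and let the data satisfy \eqref{data}. Put
\[
\bar\rho=\max\{1,\|\rho_0\|_{L^\infty}\},\qquad A=10E+\|u_0\|_{L^\infty}+\|w_0\|_{L^\infty}+R^{-1},
\]
and assume that
\begin{equation}\label{NScond}
(\gamma-1)\big(1+mA^3+\log\bar\rho\big)\le\tfrac1{12}.
\end{equation}
Then \eqref{ns}--\eqref{ibc} has a unique global spherically symmetric classical solution, and
\begin{equation}\label{bounds}
\rho+\rho^{-1}+|\nabla\rho|+|\bu|\le C
\end{equation}
on $B_R\times[0,\infty)$, with $C$ independent of time.
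\end{theorem}

\begin{remark}
For $\gamma=1$ condition \eqref{NScond} is empty. For fixed data $A$ is bounded uniformly in $\gamma\in[1,2]$, so arbitrary data satisfy \eqref{NScond} for an interval of supercritical exponents $\gamma>1$. Conditions of this kind go back to Nishida--Smoller \cite{NS}.
\end{remark}

The second result imposes no relation between $\gamma$ and the size of the data. Define
\begin{equation}\label{beta}
\beta=\frac{4(\gamma-1)}{\gamma+2+\sqrt{3\gamma}} .
\end{equation}

\begin{theorem}\label{th2}
Let $\frac23\le\alpha<1$ and let the data satisfy \eqref{data}. Assume that
\begin{equation}\label{range}
6\alpha-3<\gamma\le2,\qquad \beta\,(\gamma+1-2\alpha)<\gamma+6\alpha-5 .
\end{equation}
If $T^*<\infty$, then for every $r_0\in(0,R]$
\begin{equation}\label{crit}
\int_0^{T^*}\sup_{0<r<r_0}\frac{u_+(r,t)}r\,dt=\infty .
\end{equation}
In particular, a solution stays classical for as long as $u\le0$ in a fixed neighbourhood of the centre.
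\end{theorem}

\begin{remark}
The second inequality in \eqref{range} improves as $\alpha$ increases. At $\alpha=\frac23$ it reduces to $3\gamma-\sqrt{3\gamma}<\frac{10}3$, which holds for $\gamma\le1.9$. Since $T^*=\infty$ in the range \eqref{known} by \cite{HM}, the conclusion of Theorem \ref{th2} holds for
\[
\tfrac23\le\alpha<1,\qquad 1<\gamma\le1.9 .
\]
This includes $\gamma=\frac75$ and $\gamma=\frac53$ for every $\alpha$ in \eqref{law}.
\end{remark}

\begin{remark}
The quantity in \eqref{crit} has the scaling of the equations. It involves neither the density, nor $u_r$, nor the inward velocity, which may be as large as one likes. So a singularity, if there is one, cannot be a simple collapse. The gas must rebound outwards at points arbitrarily close to $(0,T^*)$.
\end{remark}

Self-similar singularities can be excluded in a much larger range, with no assumption on the sign of $u$.

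\begin{theorem}\label{th3}
Let $\frac23\le\alpha<1$ and
\begin{equation}\label{gstar}
6\alpha-3<\gamma\le\gamma_*(\alpha):=1+2\big(1+\sqrt{2\alpha}\big)^2 .
\end{equation}
Suppose that
\[
\rho=(T-t)^{-s_1}\varrho(y),\qquad u=(T-t)^{s_2-1}U(y),\qquad y=r(T-t)^{-s_2},
\]
is a smooth solution of \eqref{ns}--\eqref{law} on $\mathbb R^3\times(-\infty,T)$ with $\varrho>0$. Then $\varrho$ is nondecreasing. Consequently, no such solution keeps its density bounded at even one point as $t\to T$.
\end{theorem}

\begin{remark}
The exponent $\gamma_*$ increases from about $10.29$ to about $12.66$ on $[\frac23,1)$. At $\gamma=\gamma_*$ the viscous similarity exponent $1/s_2$ equals $1+2\theta/(1+\sqrt\theta)^2$, the value at which the two sonic points of the self-similar Euler system merge; see \cite{MRRS}. For nonexistence of backward self-similar solutions of the heat-conducting system, see Germain--Iwabuchi--L\'eger \cite{GIL}.
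\end{remark}

\begin{remark}
These theorems fall short of the natural goal, which is global regularity for all data at a fixed $\gamma>6\alpha-3$. For an ideal gas they reduce that problem to excluding \eqref{crit}. We have not been able to do so.
\end{remark}

We next describe the proofs. Theorems \ref{th1} and \ref{th2} are both reduced to a bound for $rk$. Two tools for this step come from Huang--Meng \cite[Lemma 3.2]{HM} (see also \cite{HLM}): a minimum principle for the pair $(u,w)$, and a comparison principle for the enclosed mass. We extend them to singular barriers. We also add an upper barrier for $u$, which replaces the estimates of higher velocity moments in earlier work. Those estimates need the viscous stress to be coercive, which fails at $\alpha=\frac23$. At that exponent the comparison densities $(\delta+Ar/2)^{-3}$ have a mass that diverges logarithmically as $\delta\to0$. This bounds the mean density of every ball $B_r$ by a multiple of $e^{3mA^3}$. That bound enters $rk$ only to the power $\gamma-1$, so the argument closes under \eqref{NScond}.

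Theorem \ref{th2} needs an estimate that is subcritical when the energy is not, so the pressure cannot be treated as a perturbation of the viscosity. Let $e=\rho^{\gamma-1}/(\gamma-1)$. The one-dimensional Euler system has the quartic entropy
\[
\rho\Big(u^4+12eu^2+\frac{12\gamma}{2\gamma-1}e^2\Big),
\]
one of the weak entropies in \cite{LPT}. We replace $u$ by $w$ in its first term and in a suitable fraction of its second. For the resulting function $\rho\eta$ and the weight $r^\beta$, the viscous terms have a sign and the geometric terms form a perfect square:
\begin{equation}\label{mono}
\frac d{dt}\int_0^R\rho\,\eta\,r^{2+\beta}dr\le\beta\int_0^R\rho\,\frac ur\,\big(w^2-2\sqrt{3\gamma}\,e\big)^2r^{2+\beta}dr .
\end{equation}
Only outflow can increase this functional, and the second inequality in \eqref{range} says that it is subcritical.

Section 2 collects the local theory and the basic estimates. Section 3 derives the bounds for the density from a bound for $rk$. Section 4 is devoted to the fourth-order entropy, and Section 5 to the higher order estimates. The theorems are proved in Section 6.

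\section{Preliminaries}

A spherically symmetric field satisfies $\mathbb D\bu=\nabla\bu$ and $\nabla\div\bu=\Delta\bu$. With $\bg=\nabla\mu/\rho$, the momentum equation therefore becomes
\begin{equation}\label{heat}
\bu_t-\alpha n\Delta\bu=\mathbf f:=(\bg-\bu)\cdot\nabla\bu+(\alpha-1)\bg\div\bu-k\bg .
\end{equation}
Away from vacuum this is uniformly parabolic for every $\alpha>0$. The usual iteration between \eqref{heat} and the continuity equation gives the following lemma, and the cases $\alpha=\frac23$ and $\gamma=1$ need no change. See \cite[Lemma 2.1]{HM}, \cite[Lemma 3.1]{HMZ}, and \cite[Appendix A]{Li} for the iteration.

\begin{lemma}\label{local}
Under \eqref{data} there is $T>0$, depending only on $\alpha,\gamma,R$, $\min\rho_0$ and the $H^3$ norms of the data, such that \eqref{ns}--\eqref{ibc} has a unique spherically symmetric classical solution on $[0,T]$ with $\rho>0$ and
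\[
\rho,\bu\in C([0,T];H^3),\quad \rho_t\in C([0,T];H^2),\quad \bu_t\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\quad \bu_{tt}\in L^2(0,T;L^2).
\]
\end{lemma}

In this class $\rho$ and $\bu$ are continuous in time with values in $C^1(\overline{B_R})$, and $u(0,t)=u(R,t)=0$. The functions $\rho_{rr}$, $u_{rr}$ and $u_t$ are continuous for $r>0$. Particle paths that start in $(0,R)$ stay there. This justifies the pointwise arguments below.

From now on we write
\[
a=\frac ur,\qquad q=u_r-a=ra_r,\qquad \epsilon=3\alpha-2\ge0 .
\]
The continuity equation gives $\dot\mu=-\alpha\mu(u_r+2a)$, and hence $\rho\dot g=-\alpha[\mu(u_r+2a)]_r+2a\mu_r$. Adding this to \eqref{rad}, we get
\begin{equation}\label{weq}
\dot w=-\frac{P_r}\rho=k(u-w).
\end{equation}
We shall use the momentum equation in the two forms
\begin{align}
\dot u&=\alpha n\Big(u_{rr}+\frac2ru_r-\frac2{r^2}u\Big)+g\big(\alpha u_r-2(1-\alpha)a-k\big),\label{ueq}\\
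\rho\dot u+P_r&=S_r+\frac{2\mu q}r,\qquad S=\mu(\alpha q+\epsilon a).\label{ueq2}
\end{align}

The next lemma records what we need from the energy and the BD entropy.

\begin{lemma}\label{basic}
For $t<T^*$ and $0<r\le R$,
\begin{equation}\label{b1}
\int_0^R\rho(u^2+w^2)r^2dr\le E_0,\qquad r\rho^{2\alpha-1}\le E,\qquad r\rho^{2\alpha}\le2^{10}E\,\frac{M(r,t)}{r^3}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{ueq2} by $ur^2$ and \eqref{weq} by $\rho wr^2$, and integrate. This gives
\begin{align*}
\frac d{dt}\int_0^R\Big(\frac12\rho u^2+K(\rho)\Big)r^2dr&=-\int_0^R\mu\big(\alpha q^2+2\epsilon aq+3\epsilon a^2\big)r^2dr,\\
\frac d{dt}\int_0^R\Big(\frac12\rho w^2+K(\rho)\Big)r^2dr&=-\int_0^R\rho kg^2r^2dr .
\end{align*}
Both right-hand sides are nonpositive, because $0\le\epsilon\le3\alpha$. The first estimate follows.

Let $f=\rho^{\alpha-1/2}$. Then $f_r=(1-\frac1{2\alpha})\sqrt\rho\,g$, so $\int_0^Rf_r^2r^2dr\le E_0$ and
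\begin{equation}\label{osc}
|f(r)-f(s)|^2\le E_0\,|r^{-1}-s^{-1}| .
\end{equation}
By conservation of mass, at each time there is $r_*\in[R/2,R]$ with $\rho(r_*)\le2\tilde\rho$. Since $|r^{-1}-r_*^{-1}|\le r^{-1}$, the choice $s=r_*$ gives $rf^2\le E$.

Finally, fix $r$ and put $h=rf(r)^2/(8E)\le\frac18$. For $(1-h)r\le s\le r$, \eqref{osc} gives $f(s)\ge f(r)/2$. As $\alpha-\frac12\ge\frac16$, this implies $\rho(s)\ge2^{-6}\rho(r)$. Hence
\[
M(r)\ge2^{-7}h\,\rho(r)\,r^3=2^{-10}E^{-1}r^4\rho(r)^{2\alpha}.\qedhere
\]
\end{proof}

\section{Upper and Lower Bounds of the Density}

In this section $\gamma\ge1$ is arbitrary and $0<T\le T^*$. We show that \eqref{bounds} follows from a bound for $rk$. The first two lemmas extend the argument of \cite[Lemma 3.2]{HM}, where the barrier is a constant.

\begin{lemma}\label{min}
Let $\phi(r,t)$ be $C^2$ in $r$ and $C^1$ in $t$ on $(0,R]\times[0,T)$, with $\sup\phi<0$. Assume that
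\begin{equation}\label{barrier}
\phi_r\ge0,\qquad \phi_{rr}+\frac2r\phi_r-\frac2{r^2}\phi>0,\qquad \dot\phi\le0,\qquad rk\le2(1-\alpha)|\phi| .
\end{equation}
If $u>\phi$ and $w>\phi$ at $t=0$, then $u>\phi$ and $w>\phi$ for all $t<T$.
\end{lemma}

\begin{proof}
By \eqref{weq},
\[
(\partial_t+u\partial_r)(w-\phi)+k(w-\phi)=k(u-\phi)-\dot\phi .
\]
So $w>\phi$ for as long as $u\ge\phi$. Suppose that $u-\phi$ vanishes for the first time at $(r,t)$. Then $0<r<R$, since $u$ vanishes at both ends. At this point
\[
u_r=\phi_r,\qquad u_{rr}\ge\phi_{rr},\qquad \dot u\le\dot\phi\le0,\qquad g=w-\phi>0 .
\]
By \eqref{barrier}, the first term on the right of \eqref{ueq} is positive and the second is nonnegative. This is a contradiction.
\end{proof}

A lower bound for $w$ limits the mass near the centre. For $A>0$, $0\le\kappa<1$ and $\delta>0$, let
\[
\hat\rho_\delta(r)=\Big(\delta+\frac{(1-\alpha)A}{\alpha(1-\kappa)}r^{1-\kappa}\Big)^{-\frac1{1-\alpha}},\qquad \hat M_\delta(r)=\int_0^r\hat\rho_\delta(s)s^2ds .
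\]
Then $(\hat\rho_\delta^{\,\alpha})_r/\hat\rho_\delta=-Ar^{-\kappa}$.

\begin{lemma}\label{mass}
Assume that $w\ge-Ar^{-\kappa}$ for $t<T$.

{\rm(i)} Let $0<r_1\le R$. If $\rho_0\le\hat\rho_\delta$ on $[0,r_1]$ and $M(r_1,t)\le\hat M_\delta(r_1)$ for $t<T$, then $M\le\hat M_\delta$ on $[0,r_1]\times[0,T)$.

{\rm(ii)} Let $s'=\frac{1-\kappa}{1-\alpha}$. If $s'\ge3$, or if $\rho\le C_0r^{-s}$ for $t<T$ with some $s<s'$, then $M\le Cr^3$ on $[0,R]\times[0,T)$, with $C$ independent of $T$.
\end{lemma}

\begin{proof}
(i) Let $h>0$, and suppose that $M-\hat M_\delta-h(1+t)$ vanishes for the first time at $(r,t)$ with $r\le r_1$. Then $t>0$ and $0<r<r_1$. At this point $M_t\ge h$, $\rho=\hat\rho_\delta$ and $\rho_r\le\partial_r\hat\rho_\delta$. Hence $g\le-Ar^{-\kappa}\le w$, that is, $u\ge0$. But then $M_t=-\rho ur^2\le0$, a contradiction. Now let $h\to0$.

(ii) As $\delta\downarrow0$, the functions $\hat\rho_\delta$ increase to $cr^{-s'}$ for some $c>0$. Choose $r_1$ so small that $cr_1^{-s'}>\|\rho_0\|_{L^\infty}$ and
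\[
\int_0^{r_1}cr^{2-s'}dr>\sup_{t<T}M(r_1,t).
\]
This is possible under either hypothesis; under the first, the integral is infinite. Since $\hat\rho_\delta$ is decreasing in $r$, part (i) applies for small $\delta$ and gives $M\le\hat\rho_\delta(0)r^3$ on $[0,r_1]$. For $r\ge r_1$ we use $M\le m$.
\end{proof}

We can now bound $u$ from above, and the density from both sides.

\begin{lemma}\label{density}
If $rk$ is bounded on $[0,R]\times[0,T)$, then \eqref{bounds} holds for $t<T$. The constant depends on $\sup rk$, the parameters and the data, but not on $T$.
\end{lemma}

\begin{proof}
Choose $A>\|u_0\|_{L^\infty}+\|w_0\|_{L^\infty}$ with $rk\le2(1-\alpha)A$. Lemma \ref{min} with $\phi=-A$ gives $u,w>-A$. Since $\frac1{1-\alpha}\ge3$, Lemma \ref{mass}(ii) with $\kappa=0$ and then \eqref{b1} give
\begin{equation}\label{d1}
M\le Cr^3,\qquad \rho\le Cr^{-\frac1{2\alpha}} .
\end{equation}

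Next let $j=2(1-\alpha)\in(0,\frac23]$, and take $\Lambda$ so large that $u_0<\Lambda r^j$ on $(0,R]$. Suppose that $u=\Lambda r^j$ for the first time at some $(r,t)$ with $r>0$. Such a first contact is well defined and has $r<R$, because $u=O(r)$ on compact time intervals, $j<1$ and $u(R,t)=0$. At this point
\[
u_t\ge0,\qquad u_r=\frac{ju}r,\qquad u_{rr}\le\frac{j(j-1)u}{r^2}.
\]
With $c_0=\alpha(1-j)(2+j)>0$, equation \eqref{ueq} multiplied by $r$ yields
\[
ju^2\le-c_0\frac{nu}r-g\big((1-\alpha)ju+rk\big).
\]
Now $-g=u-w\le u+A$ and $rk\le A$. Therefore
\[
\alpha ju^2+c_0\frac{nu}r\le2Au+A^2 .
\]
It follows that $u\le C$, and then that $\Lambda nr^{1-2\alpha}=nu/r\le C$, with $C$ independent of $\Lambda$. On the other hand, \eqref{d1} gives
\[
nr^{1-2\alpha}\ge C^{-1}r^{\frac{1-\alpha}{2\alpha}-(2\alpha-1)}\ge C^{-1},
\]
because $\frac{1-\alpha}{2\alpha}\le\frac14<\frac13\le2\alpha-1$. So $\Lambda\le C$. For larger $\Lambda$ there is no contact, and $u\le\Lambda r^j$.

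Thus $u$ is bounded. By \eqref{weq} so is $w$, and hence so is $n_r=\frac{\alpha-1}\alpha(w-u)$. The density takes the value $\tilde\rho$ at every time, so $n\le C$. This is the lower bound for $\rho$.

For the upper bound, note that $n\le n(r)+Cr$ on $[0,r]$. With \eqref{d1} this gives
\[
(n(r)+Cr)^{-\frac1{1-\alpha}}\le\frac{3M(r)}{r^3}\le C .
\]
Hence $\rho\le C$ on a fixed neighbourhood of the centre. Outside it we use \eqref{b1}. The bound for $\nabla\rho$ now follows from that for $n_r$.
\end{proof}

\section{A BD Entropy of Fourth Order}

In this section $6\alpha-3<\gamma\le2$. In particular $0<\theta\le\frac12$ and $\alpha<\frac56$. Recall that $e=\rho^{\gamma-1}/(\gamma-1)$, so that
\begin{equation}\label{erel}
P=2\theta\rho e,\qquad \dot e=-2\theta e(q+3a),\qquad \alpha ne_r=2\theta eg,\qquad \alpha nk=2\theta\gamma e .
\end{equation}
With $\beta$ as in \eqref{beta}, define
\begin{equation}\label{par}
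\ell=\frac{\epsilon+\theta\beta}\alpha,\qquad 1-\sigma=\frac{\sqrt{3\gamma}\,\beta/\theta}{6(3-\ell-\beta/2)-3\beta/\theta},\qquad c_\gamma=\frac{12\gamma}{2\gamma-1}.
\end{equation}
The number $\beta$ increases with $\gamma$, and $\beta/\theta=8/(\gamma+2+\sqrt{3\gamma})$. Using $\gamma+2\ge2\sqrt{2\gamma}$ for the third bound, we find
\[
\beta<\tfrac58,\qquad \beta/\theta<1.7,\qquad \sqrt{3\gamma}\,\beta/\theta<3.04 .
\]
Hence $\beta^2/2<\theta\beta\le\ell=3-(2-\theta\beta)/\alpha<0.975$, and the denominator of $1-\sigma$ in \eqref{par} exceeds $5.1$. Consequently
\begin{equation}\label{parb}
\tfrac25<\sigma<1,\qquad \ell(3-\ell)>\tfrac14\beta^2 .
\end{equation}
Fix $r_0\in(0,R]$, let $\omega(r)=\min\{r,r_0\}^\beta$, and put
\[
\eta=w^4+12e\big(\sigma u^2+(1-\sigma)w^2\big)+c_\gamma e^2,\qquad \cH(t)=\int_0^R\omega\,\eta\,\rho r^2dr .
\]
For $r_0=R$ the next lemma is \eqref{mono}.

\begin{lemma}\label{entropy}
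There is a constant $C$, depending only on $\alpha,\gamma,r_0$ and $E$, such that for $t<T^*$
\begin{equation}\label{ent}
\cH'(t)\le\beta\int_0^{r_0}\frac ur\big(w^2-2\sqrt{3\gamma}\,e\big)^2\rho r^{2+\beta}dr+C\int_{r_0}^R\big(u_-^3+|w|^3\big)\rho r^2dr .
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle f\rangle=\int_0^R\omega f\rho r^2dr$, and let $b=r\omega'/\omega$. Thus $b=\beta$ on $(0,r_0)$ and $b=0$ on $(r_0,R)$, and $\cH'=\langle ba\eta+\dot\eta\rangle$. By \eqref{weq}, \eqref{ueq2} and \eqref{erel}, we have $\dot\eta=I_1+I_2+I_3$ with
\begin{align*}
I_1&=-\frac{P_r}\rho\,(4u^3+24eu)-\frac P\rho\,(u_r+2a)(12u^2+2c_\gamma e),\\
I_2&=-kg^2\big[4(u^2+uw+w^2)+24(1-\sigma)e\big]-24\theta(1-\sigma)\,eg\,(u+w)(q+3a),\\
I_3&=\frac{24\sigma eu}\rho\Big(S_r+\frac{2\mu q}r\Big).
\end{align*}
No boundary terms arise below, because $u(0,t)=u(R,t)=0$.

\emph{The inviscid part.} Let $Q=4Pu^3+2c_\gamma Peu$. Since $2c_\gamma(Pe)_r=24eP_r$, we have $\rho I_1=-Q_r-2Q/r-16Pu^2a$. Integration by parts gives
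\begin{equation}\label{I1}
\langle I_1\rangle=\big\langle2\theta e\,a\,[\,b(4u^2+2c_\gamma e)-16u^2\,]\big\rangle .
\end{equation}

\emph{The viscous part.} Integration by parts also gives
\[
\langle I_3\rangle=-24\sigma\big\langle ne\big[\alpha q^2+(2\epsilon+\alpha b)aq+\epsilon(3+b)a^2\big]+ne_ru\,(\alpha q+\epsilon a)\big\rangle .
\]
The quadratic form in $(q,a)$ is indefinite at $\alpha=\frac23$ when $b>0$. To correct it we use the identity
\[
0=\int_0^R(r^3\omega\mu e\,a^2)_r\,dr=\Big\langle ne\big[2aq+(3+b)a^2\big]+\Big(1+\frac\alpha{2\theta}\Big)ne_ru\,a\Big\rangle ,
\]
multiplied by $-24\sigma\theta\beta$. Put $D=q+(\ell+b/2)a$. Using \eqref{erel} and the definition of $\ell$, we obtain
\begin{equation}\label{I3}
\langle I_3\rangle=-24\sigma\Big\langle\alpha ne\Big[D^2+\Big(\ell(3-\ell)-\frac{b^2}4\Big)a^2\Big]+2\theta\,eg\,u\Big(D+\frac{\beta-b}2a\Big)\Big\rangle .
\end{equation}

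In $I_2$ we substitute $q+3a=D+(3-\ell-b/2)a$. Together with \eqref{I1} and \eqref{I3}, this gives $\cH'=\langle a\mathcal P-\mathcal D\rangle$, where
\begin{align*}
\mathcal D={}&24\sigma\alpha ne\Big[D^2+\Big(\ell(3-\ell)-\frac{b^2}4\Big)a^2\Big]+24\theta\,eg\,D\,X\\
&+kg^2\big[4(u^2+uw+w^2)+24(1-\sigma)e\big],\qquad\qquad X=(u+w)+\sigma(u-w),\\[3pt]
\mathcal P={}&b\big(\eta+8\theta eu^2+4\theta c_\gamma e^2\big)-32\theta eu^2\\
&-24\theta(1-\sigma)\Big(3-\ell-\frac b2\Big)e(w^2-u^2)-24\theta\sigma(\beta-b)\,eu(w-u).
\end{align*}

\emph{The sign of $\mathcal D$.} Since $u^2+uw+w^2=\frac34(u+w)^2+\frac14(u-w)^2$, the Cauchy--Schwarz inequality gives $X^2\le\frac43(1+3\sigma^2)(u^2+uw+w^2)$. By \eqref{parb} and $\gamma\le2$, we have $1+3\sigma^2\le4\sigma\le\sigma\gamma/\theta$. With the last identity in \eqref{erel}, it follows that
\[
(24\theta eX)^2\le768\,\sigma\gamma\theta e^2(u^2+uw+w^2)=4\,(24\sigma\alpha ne)\cdot4k(u^2+uw+w^2).
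\]
In view of \eqref{parb}, this shows that $\mathcal D\ge0$.

\emph{The function $\mathcal P$ for $r<r_0$.} Here $b=\beta$, and $\mathcal P$ is a combination of $w^4$, $e^2$, $ew^2$ and $eu^2$. The coefficient of $e^2$ is $\beta c_\gamma(1+4\theta)=12\gamma\beta$. By the choice of $\sigma$, the coefficient of $ew^2$ is
\[
(1-\sigma)\big[12\beta-24\theta(3-\ell-\beta/2)\big]=-4\sqrt{3\gamma}\,\beta .
\]
The coefficients of $ew^2$ and $eu^2$ add up to $(12+8\theta)\beta-32\theta$. By \eqref{beta} this sum also equals $-4\sqrt{3\gamma}\,\beta$. So the coefficient of $eu^2$ vanishes, that is,
\begin{equation}\label{zero}
12\sigma\beta+8\theta\beta-32\theta+24\theta(1-\sigma)(3-\ell-\beta/2)=0 ,
\end{equation}
and $\mathcal P=\beta(w^2-2\sqrt{3\gamma}\,e)^2$.

\emph{The function $\mathcal P$ for $r>r_0$.} Here $b=0$, and $\mathcal P/e$ is a quadratic form in $(u,w)$ with constant coefficients. By \eqref{zero}, $\theta\le\frac12$ and $\sigma>\frac25$, its $u^2$ coefficient is
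\[
-32\theta+24\theta(1-\sigma)(3-\ell)+24\theta\sigma\beta=\beta\big(4\theta-12\sigma(1-\theta)\big)<0 .
\]
Young's inequality then gives $u\mathcal P\le Ce(u_-^3+|w|^3)$. Since $e$ is bounded on $[r_0,R]$ by \eqref{b1}, we arrive at \eqref{ent}.
\end{proof}

We now turn \eqref{ent} into pointwise bounds. Let
\[
\psi(t)=\sup_{0<r<r_0}\frac{u_+(r,t)}r,\qquad s=\frac{1+\beta}{\gamma+2\alpha-2},\qquad \kappa=\big(s(\gamma-\alpha)-1\big)_+ .
\]
The function $\psi$ is continuous on $[0,T^*)$. The second inequality in \eqref{range} is equivalent to $s(\gamma+1-2\alpha)<2$. It implies that
\begin{equation}\label{sub}
\text{either}\quad\kappa=0,\qquad\text{or}\quad0<\kappa<1\ \text{ and }\ s<\frac{1-\kappa}{1-\alpha}.
\end{equation}

\begin{lemma}\label{point}
Assume \eqref{range}. If $T^*<\infty$ and $\psi\in L^1(0,T^*)$, then on $(0,R]\times[0,T^*)$
\[
\rho\le Cr^{-s},\qquad rk\le Cr^{-\kappa},\qquad w\ge-Cr^{-\kappa}.
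\]
\end{lemma}

\begin{proof}
Let $\cH_*(t)=1+\sup_{[0,t]}\cH$ and $F=\rho^{\theta+\alpha-1/2}$. Then $F_r^2\le C\rho eg^2\le C\rho\eta$, so $\int_0^RF_r^2r^{2+\beta}dr\le C\cH$. Integrating from the point $r_*$ in the proof of Lemma \ref{basic}, we get $F^2\le C\cH_*r^{-1-\beta}$. Since $\gamma-\alpha\le\gamma+2\alpha-2$, this yields
\begin{equation}\label{p1}
\rho^{\gamma+2\alpha-2}\le C\cH_*(t)\,r^{-1-\beta},\qquad rk\le C\cH_*(t)\,r^{-\kappa}.
\end{equation}

Let $\zeta$ be a smooth nonincreasing function, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. Put $\chi=r^{-\kappa}\zeta+C_0$. If $C_0$ is large, then on $(0,R]$
\[
\chi''+\frac2r\chi'-\frac2{r^2}\chi<0,\qquad 0\le-r\chi'\le C_1\chi,\qquad C^{-1}r^{-\kappa}\le\chi\le Cr^{-\kappa}.
\]
For $r\le r_0/2$ the first inequality holds because $(\kappa+1)(\kappa-2)<0$. Fix $t_1<T^*$ and consider, for $t\le t_1$,
\[
\phi(r,t)=-C_2\,\cH_*(t_1)\exp\Big(C_1\int_0^t\psi\,d\tau\Big)\chi(r).
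\]
Since $\chi'=0$ for $r\ge r_0$, we have $\dot\phi=\phi\,(C_1\psi+u\chi'/\chi)\le0$. By \eqref{p1}, all hypotheses of Lemma \ref{min} hold if $C_2$ is large, independently of $t_1$. As $t_1$ is arbitrary and $\psi\in L^1$,
\begin{equation}\label{p2}
u,\,w\ge-C\cH_*(t)\,r^{-\kappa}\qquad\text{for }t<T^* .
\end{equation}

By \eqref{p2} and \eqref{b1}, $\int_{r_0}^Ru_-^3\rho r^2dr\le C\cH_*$. Moreover $|w|^3\le1+w^4$ and $(w^2-2\sqrt{3\gamma}\,e)^2\le C\eta$. So \eqref{ent} gives $\cH'\le C(1+\psi)\cH_*$, and $\cH_*$ is bounded by Gr\"onwall's inequality. The lemma now follows from \eqref{p1} and \eqref{p2}.
\end{proof}

\section{Higher Order Estimates}

Estimates of this kind are standard; see \cite[Section 5]{Lei}. We give a short proof based on \eqref{heat}, which does not need the stress to be coercive and so includes $\alpha=\frac23$.

\begin{lemma}\label{high}
If \eqref{bounds} holds on $B_R\times[0,T^*)$, then $T^*=\infty$.
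\end{lemma}

\begin{proof}
Suppose that $T^*<\infty$. The constants below may depend on $T^*$.

The density is uniformly Lipschitz in $x$, and $\rho_t=-\div(\rho\bu)$ with $\rho\bu$ bounded. Averaging over sets of diameter $|t-t'|^{1/2}$, we find $|\rho(x,t)-\rho(x,t')|\le C|t-t'|^{1/2}$. So the coefficient $\alpha n$ in \eqref{heat} is uniformly continuous and lies between two positive constants. Also $|\mathbf f|\le C(1+|\nabla\bu|)$ and $\bu_0\in W^{2,6}$. We apply the parabolic $W^{2,1}_6$ estimate \cite[Chapter IV, Theorem 9.1]{LSU} to each component, and absorb the gradient term by interpolation. Since $6>3+2$, the embedding in \cite[Chapter II, Lemma 3.3]{LSU} also bounds $\nabla\bu$. Thus
\begin{equation}\label{h1}
\int_0^{T^*}\|\nabla^2\bu\|_{L^6}^6dt+\sup_{t<T^*}\|\nabla\bu\|_{L^\infty}\le C .
\end{equation}

By \eqref{weq}, the field $\bw=\bu+\bg$ satisfies $\bw_t+\bu\cdot\nabla\bw=-k\bg$. Here $|\nabla k|\le C$ and $|\nabla^2k|+|\nabla\bg|\le C(1+|\nabla\bw|)$. Since $\bu=0$ on $\partial B_R$, the usual transport estimates give
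\begin{align*}
\frac d{dt}\|\nabla\bw\|_{L^6}&\le C\big(1+\|\nabla\bw\|_{L^6}\big),\\
\frac d{dt}\|\nabla^2\bw\|_{L^2}&\le C\|\nabla^2\bw\|_{L^2}+C\big(1+\|\nabla^2\bu\|_{L^6}\big)\big(1+\|\nabla\bw\|_{L^6}\big).
\end{align*}
With \eqref{h1}, this shows that $\bw$ is bounded in $H^2$.

Next, $\mathbf v=\bu_t$ vanishes on $\partial B_R$ and solves $\mathbf v_t-\alpha n\Delta\mathbf v=\alpha n_t\Delta\bu+\mathbf f_t$. Since $\rho_t$ is bounded and $\bg_t=\bw_t-\mathbf v$, the right-hand side is bounded in modulus by
\[
C\big(1+|\Delta\bu|+|\nabla\bw|+|\mathbf v|+|\nabla\mathbf v|\big).
\]
Testing with $-\Delta\mathbf v$ and using the inequalities of Poincar\'e and Gr\"onwall, we see that $\mathbf v$ is bounded in $H^1$. Two applications of elliptic regularity to $\alpha\Delta\bu=(\mathbf v-\mathbf f)/n$ bound $\bu$, first in $H^2$ and then in $H^3$. Finally $\bg=\bw-\bu$ is bounded in $H^2$, so $\rho$ is bounded in $H^3$. Lemma \ref{local} now extends the solution beyond $T^*$, a contradiction.
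\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Put $L=3\bar\rho\,e^{3mA^3}$. At any time at which $M\le Lr^3$ on $[0,R]$, Lemma \ref{basic} gives
\[
rk=\frac{3\gamma}2\,(r\rho^{1/3})^{2-\gamma}(r\rho^{4/3})^{\gamma-1}\le3E\,(2^{10}L)^{\gamma-1}.
\]
Since $\log3072<8.1$, condition \eqref{NScond} implies $(\gamma-1)\log(2^{10}L)\le8.1/12<\log2$. Therefore
\begin{equation}\label{imp}
M(\cdot,t)\le Lr^3\quad\Longrightarrow\quad rk(\cdot,t)\le6E\le\tfrac35A .
\end{equation}
In particular this applies at $t=0$. Let $T\in(0,T^*]$ be maximal such that $rk\le\frac23A$ for $t<T$. Lemma \ref{min} with $\phi=-A$ gives $w>-A$ for $t<T$.

We apply Lemma \ref{mass}(i) with $\kappa=0$ and
\[
r_1=\frac1{A\bar\rho^{1/3}}\le R,\qquad \delta=\frac{Ar_1}2e^{-mA^3},\qquad \hat\rho_\delta=\Big(\delta+\frac{Ar}2\Big)^{-3}.
\]
On $[0,r_1]$ we have $\hat\rho_\delta\ge(Ar_1)^{-3}=\bar\rho\ge\rho_0$. Moreover
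\[
\hat M_\delta(r_1)\ge\int_{r_1e^{-mA^3}}^{r_1}\frac{r^2\,dr}{(Ar)^3}=m .
\]
Hence $M\le\frac13\delta^{-3}r^3\le Lr^3$ for $r\le r_1$ and $t<T$. For $r\ge r_1$ we have $M/r^3\le m/r_1^3=\bar\rho\,mA^3\le L$. By \eqref{imp}, $rk\le\frac35A$ for $t<T$. As $\max_rrk$ is continuous in time, $T=T^*$. Lemma \ref{density} gives \eqref{bounds}, and Lemma \ref{high} gives $T^*=\infty$. Uniqueness is part of Lemma \ref{local}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Suppose that $T^*<\infty$ and that the integral in \eqref{crit} is finite for some $r_0$. Then Lemma \ref{point} applies. If $\kappa=0$, it shows directly that $rk$ is bounded. If $\kappa>0$, then \eqref{sub} and Lemma \ref{mass}(ii) give $M\le Cr^3$, and \eqref{b1} gives $r\rho^{2\alpha}\le C$. Since $\gamma\le2\le3\alpha$, we again have
\[
rk\le Cr\,(1+\rho^{2\alpha})\le C .
\]
In both cases Lemmas \ref{density} and \ref{high} yield $T^*=\infty$, a contradiction. \qed

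\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.}
Put $V=U+s_2y$ and $G=\alpha\varrho^{\alpha-2}\varrho'$. Smoothness at the centre gives $V(0)=G(0)=0$. The continuity equation becomes
\begin{equation}\label{s1}
U'=-s_1-\frac{2U}y-\frac{VG}{\alpha\varrho^{\alpha-1}},\qquad\text{or equivalently}\qquad(y^2\varrho V)'=(3s_2-s_1)y^2\varrho .
\end{equation}
The assumption $\gamma>6\alpha-3$ means that $\theta>3\alpha-2\ge0$. Hence $3s_2-s_1=s_1(3\theta+2-3\alpha)>0$, and $V>0$ for $y>0$. Equation \eqref{weq} becomes
\[
(1-s_2)(U+G)+V(U'+G')=-\frac\gamma\alpha\varrho^{\gamma-\alpha}G .
\]
Eliminating $U'$ by \eqref{s1}, we obtain
\begin{equation}\label{s2}
VG'=BG+N,\qquad B=\frac{V^2}{\alpha\varrho^{\alpha-1}}-\frac\gamma\alpha\varrho^{\gamma-\alpha}-(1-s_2),
\end{equation}
where $N=V(s_1+2U/y)-(1-s_2)U$. In terms of $z=V/(s_1y)>0$, and using $1-s_2=\theta s_1$,
\[
N=s_1^2\,y\,\big[2z^2-(3\theta+1-2\alpha)z+\theta(\theta+1-\alpha)\big].
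\]
The discriminant of this quadratic is
\[
\big(\theta-(\sqrt{2\alpha}-1)^2\big)\big(\theta-(\sqrt{2\alpha}+1)^2\big).
\]
By \eqref{gstar}, it is nonpositive if $\theta\ge(\sqrt{2\alpha}-1)^2$. If instead $\theta<(\sqrt{2\alpha}-1)^2$, then $3\theta<2\alpha-1$, and all three coefficients of the quadratic are positive. In either case $N\ge0$.

Fix $y_1>0$. By \eqref{s2}, the function
\[
\Phi(y)=G(y)\exp\Big(\int_y^{y_1}\frac BV\,dy'\Big)
\]
is nondecreasing on $(0,y_1]$. Since $B(0)<0$, the exponential stays bounded as $y\to0$, so $\Phi(0+)=0$. Hence $G(y_1)\ge0$, and $\varrho$ is nondecreasing. It follows that $\rho(x,t)\ge\varrho(0)(T-t)^{-s_1}$ for every $x$. \qed

\end{document}
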